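\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
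\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ap}{\alpha}

\begin{document}

\title{The structure of Cartan subgroups in pro-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Levi decomposition of Cartan subgroups to all connected pro-Lie groups. The Cartan subgroups are the closures of the products $C_SD$, where $C_S$ is a Cartan subgroup of a Levi subgroup and $D$ is a Cartan subgroup of its centralizer in the radical. Both factors are unique, and we determine exactly when the closure is needed. We show that the theorem is false in this generality if Chevalley's definition is taken literally, and we find intrinsic conditions which replace his. We also describe the Cartan subgroups of all Hausdorff quotients, complete or not, and give an application to power maps.
\end{abstract}

\maketitle

\section{Introduction}

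Following Chevalley \cite{Che}, a Cartan subgroup of a connected Lie group $G$ is a maximal nilpotent subgroup each of whose normal subgroups of finite index has finite index in its normalizer in $G$. The relation between Cartan subalgebras and Levi decompositions was studied by Dixmier \cite{Di}. For groups, W\"ustner \cite{Wu} proved that each Cartan subgroup $C$ equals $(C\cap S)(C\cap R)$, where $R$ is the radical and $S$ is a suitable Levi subgroup. Mandal and Shah \cite[Theorem 1.1]{MS1} turned this into a characterisation: the Cartan subgroups are the products $C_SD$, where $C_S$ is a Cartan subgroup of a Levi subgroup and $D$ is a Cartan subgroup of the centralizer $Z_R(C_S)$, which is connected. They treated connected locally compact groups in \cite[Theorem 6.2]{MS2}. To our knowledge this is the most general case considered so far.

Here we remove local compactness. A \emph{pro-Lie group} is a closed subgroup of an arbitrary product of Lie groups. Its Lie theory, including Levi and Cartan subalgebras, is due to Hofmann and Morris \cite{HM}. A connected locally compact group is a Lie group modulo a compact normal subgroup, and the reductions in \cite{MS2} rest on this fact. No such reduction is possible for infinite products of noncompact Lie groups, or for matrix groups over $\R[[t]]$.

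We call a closed subgroup of a connected pro-Lie group $G$ a \emph{Cartan subgroup} if its image in every Lie quotient of $G$ is a Cartan subgroup. For Lie groups and for locally compact groups this gives the existing notions, by \cite[Theorem 1.5]{MS1} and \cite[Proposition 4.1]{MS2}. A \emph{Levi subgroup} is a subgroup $S=\langle\exp\s\rangle$, where $\s$ is a Levi subalgebra of the Lie algebra of $G$. As in the Lie case, it need not be closed. Its Cartan subgroups are, by definition, the centralizers $Z_S(\fa)$ of the Cartan subalgebras $\fa$ of $\s$. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a connected pro-Lie group with radical $R$.
\begin{enumerate}
\item Let $S$ be a Levi subgroup and let $C_S=Z_S(\fa)$ be a Cartan subgroup of $S$. Then $Z_R(C_S)$ is connected and has Cartan subgroups, all of them connected. If $D$ is any one of these, then
\[
C:=\ol{C_SD}=Z_G(\fa)\cap N_G(D)
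\]
is a Cartan subgroup of $G$, with $C\cap S=C_S$ and $C\cap R=D$.
\item Every Cartan subgroup $C$ of $G$ is obtained in this way. The factors $C_S$ and $D$ depend only on $C$, and the Levi subgroups which occur for $C$ form one conjugacy class under $Z_R(C_S)$.
\item The inclusion of $C$ in $G$ induces an isomorphism of abstract groups $C/C_SD\cong G/SR$. In particular, $C=C_SD$ if and only if $G=SR$.
\end{enumerate}
\end{theorem}

Thus the conclusion of \cite[Theorem 1.1]{MS1} holds unchanged whenever $G=SR$, and in no other case. The treatment in \cite[\S\,6]{MS2} starts from such a decomposition. Example \ref{lc} shows that it can fail already in a locally compact group of dimension four. The next corollary locates the obstruction. Let $\g$ and $\fr$ be the Lie algebras of $G$ and $R$. Then $\g/\fr$ is a product $\prod_{j\in J}\s_j$ of finite dimensional simple Lie algebras. A factor $\s_j$ is \emph{Hermitian} if the corresponding simply connected group has infinite center.

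\begin{cor}\label{herm}
Let $\g$ be a pro-Lie algebra. The closure in Theorem \ref{main} can be omitted for every connected pro-Lie group with Lie algebra $\g$ if and only if no $\s_j$ is Hermitian.
\end{cor}

We also obtain the conjugacy classes and the Weyl groups. For a Cartan subgroup $C$, let $\fa_j$ be the projection of its Lie algebra to $\s_j$. Let $W_j$ be the finite group induced on $\fa_j$ by its normalizer in the adjoint group $\Int(\s_j)$.

\begin{cor}\label{weyl}
The map $C\mapsto(\fa_j)_{j\in J}$ induces a bijection between the conjugacy classes of Cartan subgroups of $G$ and the families of conjugacy classes of Cartan subalgebras of the $\s_j$. Moreover, $N_G(C)/C\cong\prod_jW_j$ as topological groups.
\end{cor}

One would like to recognise Cartan subgroups without passing to quotients. Chevalley's conditions do not achieve this, and neither does their profinite version in \cite[Definition 3.1]{MS2}. In Example \ref{series} we give an abelian subgroup which satisfies both, although its image in $G/R=\mathrm{SO}(3)$ is finite. With those definitions Theorem \ref{main}\,(2) would therefore be false. The following theorem supplies the correct conditions. A subgroup is \emph{pronilpotent} if its lower central series converges to the identity.

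\begin{theorem}\label{intrinsic}
A subgroup $C$ of a connected pro-Lie group $G$ is a Cartan subgroup if and only if the following hold:
\begin{enumerate}
\item[{\rm(I)}] $C$ is a maximal pronilpotent subgroup of $G$;
\item[{\rm(II)}] $C$ contains the identity component of $N_G(C)$;
\item[{\rm(III)}] the identity component of $C$ is a maximal connected pronilpotent subgroup of $G$.
\end{enumerate}
None of the three conditions can be omitted.
\end{theorem}

A quotient $G/H$ of a pro-Lie group may be incomplete \cite[Proposition 5.2]{HM}, but we can still define its Cartan subgroups by means of its Lie quotients. The next theorem extends \cite[Theorem 1.5]{MS1} and its locally compact version in \cite{MS2}.

\begin{theorem}\label{quot}
Let $H$ be a closed normal subgroup of a connected pro-Lie group $G$.
\begin{enumerate}
\item[{\rm(a)}] For every Cartan subgroup $C$ of $G$, the group $CH$ is closed and $CH/H$ is a Cartan subgroup of $G/H$.
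\item[{\rm(b)}] Every Cartan subgroup of $G/H$ is of this form.
\end{enumerate}
\end{theorem}

As an application we extend a criterion of Bhaumik and Mandal \cite{BM} for the power maps $P_k(x)=x^k$; the locally compact case is in \cite{MS2}.

\begin{cor}\label{power}
Let $G$ be a connected pro-Lie group and let $k\geq2$. Then $P_k(G)$ is dense in $G$ if and only if $P_k$ is surjective on every Cartan subgroup of $G$.
\end{cor}

In \S\,2 we state the finite dimensional results on which we build, and prove a lemma on projective limits which takes the place of compactness. Theorem \ref{main} and Corollaries \ref{herm} and \ref{weyl} are proved in \S\,3. Theorems \ref{intrinsic} and \ref{quot} are proved in \S\,4 and \S\,5, and Corollary \ref{power} in \S\,6.

\section{Notations and preliminaries}

Lie groups are real and finite dimensional. We write $M^0$ for the identity component of a group $M$, $Z(M)$ for its center, and $Z_M(\cdot)$ and $N_M(\cdot)$ for centralizers and normalizers in $M$. Groups act on Lie algebras by $\Ad$. Analytic subgroups of a Lie group carry their own Lie group structure.

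We use the following known results. Part (a) is in \cite{Ne}. Part (b) is contained in Lemma 3.7 and Corollary 3.2 of \cite{MS1}, part (c) in Theorem 1.5 there, and part (d) in Lemma 3.9 and the proof of Theorem 1.1 there. For (e) and (f) see \cite[Ch.\ VII, \S\S\,2--3]{Bou}.

\begin{theorem}\label{known}
Let $G$ be a connected Lie group with radical $R$.
\begin{enumerate}
\item[{\rm(a)}] The Lie algebra of a Cartan subgroup is a Cartan subalgebra, and each Cartan subalgebra $\h$ is the Lie algebra of exactly one Cartan subgroup $C(\h)$.
\item[{\rm(b)}] If $G$ is semisimple, then $C(\h)=Z_G(\h)$. If $G$ is solvable, then $C(\h)$ is connected and is its own normalizer.
\item[{\rm(c)}] The image of a Cartan subgroup in a Hausdorff quotient of $G$ is a Cartan subgroup.
\item[{\rm(d)}] Let $C_S$ be a Cartan subgroup of a Levi subgroup, with Lie algebra $\fa$. Then $Z_R(C_S)=Z_R(\fa)$, and this group is connected. For each of its Cartan subgroups $D$, the product $C_SD$ is a Cartan subgroup of $G$ and $C_SD\cap R=D$.
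\end{enumerate}
For finite dimensional real Lie algebras the following hold.
\begin{enumerate}
\item[{\rm(e)}] A surjective homomorphism $f:\g\to\g'$ maps Cartan subalgebras onto Cartan subalgebras. If $\h'$ is a Cartan subalgebra of $\g'$, then every Cartan subalgebra of $f^{-1}(\h')$ is one of $\g$.
\item[{\rm(f)}] Any two Cartan subalgebras of a solvable Lie algebra $\fb$ are conjugate by some $e^{\ad X}$, with $X$ in the last term $\fb^\infty$ of the lower central series.
\end{enumerate}
\end{theorem}

Over an uncountable directed set, a projective limit of nonempty sets may be empty even if all bonding maps are surjective. The next lemma deals with this. It is a variant of the projective limit theorems of Hochschild and Mostow \cite{HoMo} and Bourbaki \cite[Ch.\ III, \S\,7.4]{BouS}, and is proved in the same way.

\begin{lem}\label{limit}
Let $(U_\ap)$ be a projective system of simply connected nilpotent Lie groups, and let $(X_\ap)$ be a projective system of nonempty sets over the same directed set. Suppose that $U_\ap$ acts transitively on $X_\ap$ with closed connected stabilizers, and that the bonding maps are equivariant. Then $\varprojlim X_\ap$ is nonempty and $\varprojlim U_\ap$ acts transitively on it.
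\end{lem}

\begin{proof}
The closed connected subgroups of $U_\ap$ are the exponentials of subalgebras. Hence their intersections, and their images and preimages under the bonding maps, are closed and connected. Call a family of pairs $(V_\ap,Y_\ap)$ admissible if $V_\ap$ is a closed connected subgroup of $U_\ap$, $Y_\ap$ is a $V_\ap$-orbit in $X_\ap$, and $(V_\beta,Y_\beta)$ is mapped into $(V_\ap,Y_\ap)$ for $\beta\geq\ap$. Order pairs and families by inclusion in both entries. For fixed $\ap$, a downward directed set of pairs $(V,Y)$ has a least member, namely one with $\dim V$ minimal. By Zorn's lemma there is therefore a minimal admissible family $(V_\ap,Y_\ap)$.

For each $\ap$, take the least of the images of the pairs $(V_\beta,Y_\beta)$, $\beta\geq\ap$. These form an admissible family, so by minimality all maps $Y_\beta\to Y_\ap$ are surjective. Now fix $\gamma$ and $y\in Y_\gamma$. For $\beta\geq\gamma$, replace $Y_\beta$ by its fibre over $y$, and $V_\beta$ by the preimage in $V_\beta$ of the stabilizer of $y$. Keep the other pairs. The new family is admissible, so $Y_\gamma=\{y\}$. Thus all $Y_\gamma$ are singletons, and they define a point of the limit.

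Given points $(x_\ap)$ and $(y_\ap)$ of the limit, the stabilizer of $y_\ap$ acts simply transitively on $\{u\in U_\ap\mid ux_\ap=y_\ap\}$. The first assertion, applied to these sets, gives the second.
\end{proof}

From now on $G$ is a connected pro-Lie group. We fix a \emph{presentation} $G=\varprojlim G_\ap$, meaning that the $G_\ap$ are connected Lie groups and the projections $\pi_\ap$ are surjective; see \cite[Theorem 3.39]{HM}. In any presentation the bonding maps are open, hence so are the $\pi_\ap$. Since Lie groups have no small subgroups, every Lie quotient of $G$ is a quotient of some $G_\ap$. The Lie algebra of $G$ is $\g=\varprojlim\g_\ap$, and $\exp$ and $\Ad$ are computed componentwise. For a closed subgroup $M$, the set $L(M)=\{X\in\g\mid\exp\R X\subset M\}$ is a closed subalgebra, and $\langle\exp L(M)\rangle$ is dense in $M^0$ \cite[Corollary 4.22]{HM}.

For a subset $B$ of $G$ or $\g$, let $B_\ap$ denote its image in $G_\ap$ or $\g_\ap$. Then $\ol B=\varprojlim\ol{B_\ap}$. A subgroup $B$ is pronilpotent exactly when all $B_\ap$ are nilpotent. By Theorem \ref{known}\,(c), a closed subgroup $C$ is a Cartan subgroup exactly when all $C_\ap$ are.

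A family of subspaces of the $\g_\ap$ is \emph{coherent} if the bonding maps send its members onto one another. Lemma \ref{limit}, applied to affine spaces, shows that the limit of a coherent family maps onto each member. Thus closed subspaces of $\g$ correspond bijectively to coherent families. Also, the sum of two closed subspaces $V,W$ is closed: for $X\in\ol{V+W}$, apply the lemma to the affine spaces $V_\ap\cap(X_\ap+W_\ap)$.

The radicals $\fr_\ap$ of the $\g_\ap$ form a coherent family, and so do the ideals $\n_\ap=[\g_\ap,\fr_\ap]$. Their limits are denoted by $\fr$ and $\n$. Recall that $\n_\ap$ acts nilpotently in every finite dimensional representation of $\g_\ap$. The radical $R$ of $G$ is the limit of the radicals $R_\ap$ of the $G_\ap$; it equals $\ol{\langle\exp\fr\rangle}$ and maps onto each $R_\ap$. A closed subalgebra $\fm$ is a \emph{Levi} (resp.\ \emph{Cartan}) \emph{subalgebra} if every $\fm_\ap$ is one.

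A surjection between semisimple Lie algebras is a projection onto some of the simple factors. Hence a Levi subalgebra is a product $\s=\prod_{j\in J}\s_j$ of finite dimensional simple algebras, and $\s_\ap=\prod_{j\in J_\ap}\s_j$ for a finite set $J_\ap$. We have $\g=\s\oplus\fr$, and we identify $\g/\fr$ with $\prod_j\s_j$. The Cartan subalgebras of $\s$ are the products $\fa=\prod_j\fa_j$ of Cartan subalgebras of the factors.

Existence and conjugacy theorems for Levi and Cartan subalgebras are given in \cite[Ch.\ 7]{HM}. We prove the form that we need. It holds for any limit $\g$ of finite dimensional Lie algebras with surjective bonding maps.

\begin{prop}\label{conj}
\begin{enumerate}
\item Levi subalgebras exist, and any two are conjugate by some $e^{\ad X}$ with $X\in\n$.
\item Let $\ii\subset\fr$ be a closed ideal of $\g$. If $\h,\h'$ are Cartan subalgebras with $\h+\ii=\h'+\ii$, then $\h'=e^{\ad X}\h$ for some $X\in\ii\cap\n$.
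\item Cartan subalgebras exist.
\end{enumerate}
\end{prop}

\begin{proof}
For a closed ideal $\ii\subset\fr$, let $U_\ap$ be the simply connected group with Lie algebra $\fu_\ap=[\g_\ap,\ii_\ap]\subset\ii_\ap\cap\n_\ap$. It acts unipotently on $\g_\ap$, so the stabilizer of any subspace is closed and connected.

For (1), take $\ii=\fr$ and let $X_\ap$ be the set of Levi subalgebras of $\g_\ap$. Lemma \ref{limit} applies by the Levi--Mal'cev theorem.

For (2), let $X_\ap$ be the set of Cartan subalgebras of the solvable algebra $\fb_\ap=\h_\ap+\ii_\ap$. Since $\fb_\ap/\ii_\ap$ is nilpotent, $\fb_\ap^\infty=[\fb_\ap,\fb_\ap^\infty]\subset\fu_\ap\subset\fb_\ap$. Lemma \ref{limit} applies by Theorem \ref{known}\,(e),\,(f).

For (3), let $\fa$ be a Cartan subalgebra of a Levi subalgebra, and argue in the same way with $\ii=\fr$ and $\fb_\ap=\fa_\ap+\fr_\ap$. We get a coherent family of Cartan subalgebras of the $\fb_\ap$. They are Cartan subalgebras of the $\g_\ap$ by Theorem \ref{known}\,(e).
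\end{proof}

Let $S=\langle\exp\s\rangle$ be a Levi subgroup, let $\wt S_j$ be the simply connected group of $\s_j$, and put $\wt S=\prod_j\wt S_j$. The coverings $\prod_{j\in J_\ap}\wt S_j\to S_\ap$ define a continuous homomorphism $\phi:\wt S\to G$. By the Cartan decomposition, each element of each $\wt S_j$ is a product of two exponentials. Therefore $\phi(\wt S)=S$. It follows that $C_S=Z_S(\fa)$ equals $\phi(\prod_jZ_{\wt S_j}(\fa_j))$, and that $(C_S)_\ap$ is the Cartan subgroup of $S_\ap$ with Lie algebra $\fa_\ap$.

As the $G_\ap$ are connected, $G$ acts on $\g/\fr$ through a continuous homomorphism $\rho:G\to\prod_j\Int(\s_j)$, which is trivial on $R$. For $I\subset J$ put $\s_I=\prod_{j\in I}\s_j$. The remark on two exponentials also gives
\begin{equation}\label{onto}
\rho(\langle\exp\s_I\rangle)=\prod_{j\in I}\Int(\s_j).
\end{equation}

\section{The structure of Cartan subgroups}

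In this section we attach a closed subgroup to each Cartan subalgebra, and show by an explicit construction that it is a Cartan subgroup. For a Cartan subalgebra $\h$ of $\g$, the groups $C(\h_\ap)$ form a projective system by Theorem \ref{known}\,(a),\,(c). Put
\[
C(\h)=\varprojlim C(\h_\ap).
\]
This is a closed subgroup with Lie algebra $\h$. Every Cartan subgroup $C$ has this form, since the Lie algebras of the $C_\ap$ form a coherent family. We do not yet know that $C(\h)$ maps onto each $C(\h_\ap)$.

\begin{lem}\label{member}
$C(\h)$ consists of those $g\in N_G(\h)$ which act trivially on $(\h+\fr)/\fr$.
\end{lem}

\begin{proof}
Both conditions can be tested in the $G_\ap$, so we may assume that $G$ is a Lie group. By Theorem \ref{known}\,(b),\,(c), the group of elements acting trivially on $(\h+\fr)/\fr$ is $C(\h)R$. It remains to show that $N_R(\h)\subset C(\h)$. The analytic subgroup with Lie algebra $\h+\fr$ is solvable and contains $R$. By Theorem \ref{known}\,(b), $\langle\exp\h\rangle$ is its own normalizer in that group, so it contains $N_R(\h)$.
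\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1:} We first consider $Z=Z_R(C_S)$. Let $E_\ap$ be the centralizer of $(C_S)_\ap$ in $R_\ap$, so that $Z=\varprojlim E_\ap$. By Theorem \ref{known}\,(d), $E_\ap=Z_{R_\ap}(\fa_\ap)$ is connected. In particular $Z=Z_R(\fa)$. The Lie algebra $\fz_\ap$ of $E_\ap$ is the centralizer of $\fa_\ap$ in $\fr_\ap$. Since $\fa_\ap$ acts semisimply, the $\fz_\ap$ form a coherent family; let $\fz$ be its limit. The connected group $\langle\exp\fz\rangle$ maps onto each $E_\ap$, so it is dense in $Z$. Hence $Z$ is connected and $Z=\varprojlim E_\ap$ is a presentation.

By Proposition \ref{conj}\,(3), $\fz$ has a Cartan subalgebra $\fd$. For any such $\fd$, the Cartan subgroups $C(\fd_\ap)$ of the solvable groups $E_\ap$ are connected, so $\langle\exp\fd\rangle$ maps onto each of them. Thus their limit $D=\ol{\langle\exp\fd\rangle}$ is a connected Cartan subgroup of $Z$. As noted above, every Cartan subgroup of $Z$ is such a limit.

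\medskip\noindent{\bf Step 2:} Put $\h=\fa\oplus\fd$. By Theorem \ref{known}\,(d), the group $(C_SD)_\ap=(C_S)_\ap D_\ap$ is a Cartan subgroup of $G_\ap$, and its Lie algebra is $\h_\ap$. Therefore $\h$ is a Cartan subalgebra, $C=\ol{C_SD}$ equals $C(\h)$, and $C$ maps onto each $C(\h_\ap)$. So $C$ is a Cartan subgroup.

From $C_\ap\cap R_\ap=D_\ap$ we get $C\cap R=D$. An element of $S$ which acts trivially on $(\fa+\fr)/\fr$ centralizes $\fa$, so $C\cap S=C_S$ by Lemma \ref{member}. The closed group $Z_G(\fa)\cap N_G(D)$ contains $C_S$ and $D$, and it is contained in $C$ by the same lemma. This proves (1).

\medskip\noindent{\bf Step 3:} Let $\h'$ be any Cartan subalgebra of $\g$. Fix a Levi subalgebra $\s$, let $\fa_j$ be the projection of $\h'$ to $\s_j$, and put $\fa=\prod_j\fa_j$. By Theorem \ref{known}\,(e), $\fa$ is a Cartan subalgebra of $\s$ and $\h'_\ap+\fr_\ap=\fa_\ap+\fr_\ap$ for all $\ap$. Construct $\h=\fa\oplus\fd$ as above. Then $\h'+\fr=\h+\fr$, as both sides are closed. By Proposition \ref{conj}\,(2), $\h'=\Ad(u)\h$ for some $u\in\exp\n$. Hence $C(\h')=uC(\h)u^{-1}$ is a Cartan subgroup, obtained as in (1) from $uSu^{-1}$. This proves the first assertion of (2). It also shows that $\h\mapsto C(\h)$ is a bijection from Cartan subalgebras to Cartan subgroups.

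\medskip\noindent{\bf Step 4:} Suppose that $C=C(\h)$ is obtained from both $(\s,\fa,D)$ and $(\s',\fa',D')$. Then $D=C\cap R=D'$. Choose $u\in\exp\n$ with $\Ad(u)\s=\s'$. We have $\fa=\s\cap(\h+\fr)$ and $\fa'=\s'\cap(\h+\fr)$, and $u$ acts trivially on $\g/\n$. Hence $\Ad(u)\fa=\fa'$.

Let $X\in\fa$ and $X'=\Ad(u)X\in\h$. These elements commute, because $\fa$ is central in $\h$. In a faithful finite dimensional representation of $\g_\ap$, both act semisimply, since each lies in a Cartan subalgebra of a semisimple subalgebra. Thus $X'-X$ acts semisimply. It lies in $\n$, so it also acts nilpotently, and it vanishes in $\g_\ap$. As $\ap$ is arbitrary, $X'=X$. Therefore $u\in Z_R(\fa)=Z_R(C_S)$, and we get $S'=uSu^{-1}$ and $C_{S'}=C_S$. Conversely, $C_S$ is a Cartan subgroup of every conjugate of $S$ under $Z_R(C_S)$. This completes (2).

\medskip\noindent{\bf Step 5:} The subgroup $SR$ is normal by Proposition \ref{conj}\,(1). Let $g\in G$. By \eqref{onto} there is $s\in S$ with $\rho(sg)=e$, and then $\Ad(sg)\h+\fr=\h+\fr$. By Proposition \ref{conj}\,(2), $usg$ normalizes $\h$ for some $u\in R$. Lemma \ref{member} gives $usg\in C$. Hence $G=SRC$.

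If $sr\in C$ with $s\in S$ and $r\in R$, then $s$ acts trivially on $(\fa+\fr)/\fr$. So $s\in C_S$ and $r\in C\cap R=D$. Thus $C\cap SR=C_SD$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{herm}]
Suppose that no $\s_j$ is Hermitian, so that $Z(\wt S)$ is compact. We show that $G=SR$. By \eqref{onto} it suffices to consider $g\in\ker\rho$. The image of $g$ in $G_\ap/R_\ap$ is central, so the closed sets
\[
\{z\in Z(\wt S)\mid\pi_\ap(\phi(z)^{-1}g)\in R_\ap\}
\]
are nonempty. They decrease as $\ap$ increases, so they have a common point $z$. Then $g\in\phi(z)R$.

Now let $\s_j$ be Hermitian. The kernel of the map from $\wt S_j$ to the simply connected complex group has finite index in $Z(\wt S_j)$. Choose $z$ of infinite order in this kernel; it acts trivially in every finite dimensional representation. For $\ap$ with $j\in J_\ap$, it generates a discrete central subgroup of the simply connected group $\wt G_\ap$ of $\g_\ap$. Put
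\[
G=\varprojlim_{\ap,\,n\geq0}\wt G_\ap/\langle z^{2^n}\rangle .
\]
This group has Lie algebra $\g$. It is connected, since $\langle\exp\g\rangle$ maps onto every term. The natural map $G\to\varprojlim_n\wt S_j/\langle z^{2^n}\rangle$ sends $SR$ into the image of $\wt S_j$. Each $2$-adic integer $m$ defines an element $z^m$ of $G$, which is sent into the image of $\wt S_j$ only if $m\in\Z$. Hence $G\ne SR$. Both implications now follow from Theorem \ref{main}\,(3).
\end{proof}

Passing to the closure of $S$ does not remove the obstruction. The following group is of a familiar kind; compare the examples in \cite[Ch.\ 14]{HM}.

\begin{exa}\label{lc}
Let $\wt S$ be the universal cover of $\mathrm{SL}(2,\R)$, let $z$ generate its center, and let $\Z_2$ be the group of $2$-adic integers. The group
\[
G=(\wt S\times\R\times\Z_2)/\{(z^n,n,n)\mid n\in\Z\}
\]
is locally compact. It is connected, as the image of $\wt S\times\R$ is dense. The images of $\wt S$ and of $\R$ are closed, and they are the unique Levi subgroup $S$ and the radical $R$. We have $G/SR\cong\Z_2/\Z$, so $C_SD$ has uncountable index in every Cartan subgroup $C$. Since $[G,G]=S$, no perfect subgroup of $G$ supplements $R$.
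\end{exa}

\begin{proof}[Proof of Corollary \ref{weyl}]
By Theorem \ref{main}, every family $(\fa_j)$ of Cartan subalgebras occurs, and $(\h+\fr)/\fr=\prod_j\fa_j$ for $C=C(\h)$. Conjugate Cartan subgroups give conjugate families. Conversely, if two families are conjugate, we may assume by \eqref{onto} that they are equal, and then Proposition \ref{conj}\,(2) applies with $\ii=\fr$.

We have $N_G(C)=N_G(\h)$. The continuous homomorphism $N_G(\h)\to\prod_jW_j$ has kernel $C$, by Lemma \ref{member}. Any element of $\prod_jW_j$ is induced by some $s\in S$, and $us\in N_G(\h)$ for some $u\in R$ by Proposition \ref{conj}\,(2). So the homomorphism is surjective. If $g\in N_G(\h)$ has trivial image in $W_j$ for all $j\in J_\ap$, then $\pi_\ap(g)\in C_\ap$, and so $g\in C\cdot(N_G(\h)\cap\ker\pi_\ap)$. Every neighbourhood of the identity contains some $\ker\pi_\ap$, so the homomorphism is open.
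\end{proof}

\section{Chevalley's conditions in a pro-Lie group}

In this section we prove Theorem \ref{intrinsic}. The difficulty is that a pronilpotent group can have proper closed subgroups which are their own normalizers. We work instead with a Fitting decomposition. The following lemma is well known, and we recall its proof.

\begin{lem}\label{fitting}
A finite dimensional real representation $V$ of a nilpotent group $\Gamma$ is a direct sum $V^1\oplus V^+$ of submodules, where all composition factors of $V^1$ are trivial and none of those of $V^+$ is.
\end{lem}

\begin{proof}
It suffices to show that $H^1(\Gamma,M)=0$ for each nontrivial irreducible $M$. Applied to $M$ and its dual, this excludes nonsplit extensions between $M$ and the trivial module in either order. If some $z\in Z(\Gamma)$ acts nontrivially, then $z-1$ is an automorphism of $M$ which annihilates the cohomology. Otherwise we use induction on the nilpotency class and the exact sequence
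\[
H^1(\Gamma/Z(\Gamma),M)\to H^1(\Gamma,M)\to\operatorname{Hom}(Z(\Gamma),M^\Gamma)=0.\qedhere
\]
\end{proof}

Module homomorphisms respect this decomposition. So a closed pronilpotent subgroup $\Gamma$ of $G$ gives, in the limit, a decomposition $\g=\g^1(\Gamma)\oplus\g^+(\Gamma)$ with continuous projections. Each closed $\Gamma$-invariant subspace $V$ splits accordingly as $V^1\oplus V^+$. By considering composition factors of tensor products, we get $[\g^1,\g^1]\subset\g^1$ and $[\g^1,\g^+]\subset\g^+$. Finally,
\begin{equation}\label{inside}
L(\Gamma)\subset\g^1(\Gamma).
\end{equation}
Indeed, on the Lie algebra of the nilpotent Lie group $\ol{\Gamma_\ap}$, any sufficiently long product of operators $\Ad(\gamma)-1$ vanishes, being the differential of a trivial iterated commutator map.

\begin{lem}\label{grow}
Let $\Gamma$ be a closed pronilpotent subgroup such that $\Gamma^0$ is a maximal connected pronilpotent subgroup, and let $\fc=L(\Gamma)$.
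\begin{enumerate}
\item If $\fm\supset\fc$ is a closed subalgebra and all $\fm_\ap$ are nilpotent, then $\fm=\fc$.
\item If $\g^1(\Gamma)\ne\fc$, there is $X\notin\fc$ with $\Ad(\gamma)X-X\in\fc$ for all $\gamma\in\Gamma$. Any such $X$ normalizes $\fc$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $\ol{\langle\exp\fm\rangle}$ is connected and pronilpotent and contains $\Gamma^0$.

(2): By \eqref{inside}, $\fm=\fc+\n^1$ is a closed subalgebra of $\g^1$ with $\n^1$ as an ideal. Each $\fm_\ap$ is solvable, and it is spanned by elements which act nilpotently on it. It is therefore nilpotent, by the theorems of Lie and Engel. From (1) we get $\n^1\subset\fc$.

Consider the closed ideals $V=\n+\s_j$ for $j\in J$, and $V=\n+\R Y$ for $Y\in\fr$. They are $G$-invariant and their sum is dense in $\g$, so the sum of the spaces $V^1$ is dense in $\g^1$. Hence $V^1\not\subset\fc$ for one of them. The module $V^1/\n^1$ is finite dimensional, so it embeds in $V^1_\ap/\n^1_\ap$ for large $\ap$. All its composition factors are thus trivial. Its nonzero quotient $(V^1+\fc)/\fc$ therefore has a nonzero fixed vector, which provides $X$. Differentiating along one-parameter subgroups of $\Gamma$ gives $[\fc,X]\subset\fc$.
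\end{proof}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Let $C=C(\h)$ be a Cartan subgroup. Condition (I) holds because each $C_\ap$ is maximal nilpotent, and (II) follows from Corollary \ref{weyl}. Let $M\supset C^0$ be connected and pronilpotent. Then $\ol{M_\ap}$ is a connected nilpotent Lie group whose Lie algebra contains $\h_\ap$, and so equals $\h_\ap$. Hence $M\subset C$, which gives (III).

Conversely, let $C$ satisfy (I)--(III). It is closed by (I). Put $\fc=L(C)$. Lemma \ref{grow} applies to both $C$ and $C^0$.

\medskip\noindent{\bf Step 1:} We show that $\g^1(C)=\fc$. If not, take $X$ as in Lemma \ref{grow}\,(2). For $c\in C$ and $t\in\R$,
\[
c\exp(tX)c^{-1}\exp(-tX)=\exp(tX+tY)\exp(-tX)
\]
with $Y\in\fc$. Since $\fc_\ap$ is an ideal of $\R X_\ap+\fc_\ap$, the image of this element in $G_\ap$ lies in $\langle\exp\fc_\ap\rangle\subset C_\ap$. As $C$ is closed, the element lies in $C$. Thus $\exp\R X$ normalizes $C$, and (II) gives $X\in\fc$, a contradiction.

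\medskip\noindent{\bf Step 2:} We show that $\fc$ is its own normalizer in $\g$. The normalizer $V$ is closed and $C$-invariant, so $V=\fc\oplus V^+$ by Step 1. For $X\in V^+$ we have $[\fc,X]\subset\fc\cap\g^+(C)=0$. Lemma \ref{grow}\,(1), applied to $\fc+\R X$, gives $X\in\fc$, so $X=0$.

\medskip\noindent{\bf Step 3:} By Step 2 and Lemma \ref{grow}\,(2) for $C^0$, we have $\g^1(C^0)=\fc$. So $C^0$ has no nonzero fixed vector in $\g_\ap/\fc_\ap$. An element normalizing $\fc_\ap$ is fixed modulo $\fc_\ap$ by the dense subgroup $\langle\exp\fc\rangle$ of $C^0$, and hence lies in $\fc_\ap$. As $\fc_\ap$ is nilpotent, $\fc$ is a Cartan subalgebra.

The group $C$ normalizes $\fc$. It acts on each projection $\fa_j$ of $\fc$ through the finite group $W_j$, and it acts unipotently by \eqref{inside}. Hence it acts trivially. Lemma \ref{member} gives $C\subset C(\fc)$, and equality holds by (I).

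\medskip
It remains to see that each condition is needed. In $\mathrm{SL}(2,\R)$, the positive diagonal matrices satisfy (II) and (III) but not (I). The upper triangular matrices with diagonal $\pm(1,1)$ satisfy (I) and (III) but not (II). The next example deals with (III).
\end{proof}

\begin{exa}\label{series}
Let
\[
G=\{g\in\mathrm{GL}(3,\R[[t]])\mid g(0)\in\mathrm{SO}(3)\}.
\]
Reduction modulo the powers of $t$ presents $G$ as a connected pro-Lie group, with radical $R=\{g\mid g(0)=1\}$. Let $C$ be the abelian group of diagonal matrices in $G$. Then $C=F\times C^0$, where $F$ is the diagonal subgroup of order four of $\mathrm{SO}(3)$ and $C^0=(1+t\R[[t]])^3$. The Lie algebra $\fc$ of $C$ consists of the diagonal matrices with entries in $t\R[[t]]$.

The normalizer of $\fc$ in $G$ consists of the monomial matrices, so $N_G(C^0)/C^0$ has order $24$. As $C^0$ is divisible, it lies in every subgroup $C_1$ of finite index in $C$. It also lies in every closed subgroup $C_1$ with $C/C_1$ profinite. In both cases $C_1^0=C^0$, and so $N_G(C_1)/C_1$ is finite.

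Let $M\supset C$ be pronilpotent; we may take it closed. The three coordinates are distinct characters of $F$, so the fixed space of $F$ in $\g$ is $\fc$. By \eqref{inside}, $L(M)\subset\g^1(M)\subset\g^1(F)=\fc$. Hence $L(M)=\fc$, and $M$ consists of monomial matrices. It acts on $\fc/t\fc\cong\R^3$ by permutations and unipotently, hence trivially. Thus $M=C$.

So $C$ is both maximal nilpotent and maximal pronilpotent. It satisfies Chevalley's conditions, the conditions of \cite[Definition 3.1]{MS2} (where ``finite'' is replaced by ``profinite''), and (I) and (II). Yet its image in $G/R=\mathrm{SO}(3)$ is $F$, whereas each group $\ol{C_SD}$ has a circle as its image.
\end{exa}

\section{Cartan subgroups in quotients of a pro-Lie group}

The main point in Theorem \ref{quot} is that $CH$ is closed. We prove this by a Frattini argument, which does not require $G/H$ to be complete.

\begin{proof}[Proof of Theorem \ref{quot}]
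Let $\fk=L(H)$, a closed ideal. For $h\in H$ and $X\in\g$, the Trotter formula gives
\[
\exp t(\Ad(h)X-X)=\lim_n\bigl(h\exp(tX/n)h^{-1}\exp(-tX/n)\bigr)^n\in H.
\]
Thus $H$ acts trivially on $\g/\fk$.

\medskip\noindent{\bf Step 1:} Let $C=C(\h)$, and write $\h=\fa\oplus\fd$ with $\fa\subset\s$ as in Theorem \ref{main}. Let $I$ be the set of $j$ for which $\fk$ has nonzero projection to $\s_j$. For $j\in I$ we have $\s_j\subset\fk+\fr$, as $\s_j$ is simple. Its image in each $\g_\ap/\fk_\ap$ is then solvable, hence zero, so $\s_j\subset\fk$. Therefore $\fk=\s_I\oplus\ii$ with $\ii=\fk\cap\fr$. Comparing components in $\s\oplus\fr$, we get
\begin{equation}\label{meet}
(\h+\fk)\cap(\h+\fr)=\h+\ii.
\end{equation}

\medskip\noindent{\bf Step 2:} Let $g\in\ol{CH}$. The elements of $C$ and of $H$ preserve the closed subspace $\h+\fk$, and they act trivially on $\fa_j\subset\g/\fr$ for $j\notin I$. So does $g$. By \eqref{onto}, after multiplying $g$ by an element of $\langle\exp\s_I\rangle\subset H$, we may assume that it also acts trivially on $\fa_j$ for $j\in I$. Now \eqref{meet} gives $\Ad(g)\h+\ii=\h+\ii$. By Proposition \ref{conj}\,(2), $ug\in N_G(\h)$ for some $u\in\exp\ii\subset H\cap R$. By Lemma \ref{member}, $ug\in C$. Hence $CH$ is closed. Every Lie quotient of $G/H$ is a Lie quotient of $G$, so (a) follows.

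\medskip\noindent{\bf Step 3:} Let $Q$ be a Cartan subgroup of $G/H$, with preimage $P$ in $G$. Its image $Q_\ap$ in $G_\ap/\ol{H_\ap}$ is a Cartan subgroup. Let $\fp_\ap\subset\g_\ap$ be the preimage of $L(Q_\ap)$. Since $\ol{H_\ap}$ acts trivially on $\g_\ap/\fk_\ap$, the ideal $L(\ol{H_\ap})/\fk_\ap$ is central in $\g_\ap/\fk_\ap$. Hence $\fp_\ap/\fk_\ap$ is a Cartan subalgebra of $\g_\ap/\fk_\ap$. For $\beta\geq\ap$, the image of $\fp_\beta/\fk_\beta$ is a Cartan subalgebra contained in $\fp_\ap/\fk_\ap$, so the two are equal. Thus $(\fp_\ap)$ is coherent.

By Proposition \ref{conj}\,(3), $\varprojlim\fp_\ap$ has a Cartan subalgebra $\h$. It is a Cartan subalgebra of $\g$, by Theorem \ref{known}\,(e). Let $C=C(\h)$. Its image in $G_\ap/\ol{H_\ap}$ is a Cartan subgroup whose Lie algebra lies in $L(Q_\ap)$, so this image is $Q_\ap$. Hence $\ol{(CH)_\ap}=\ol{P_\ap}$ for all $\ap$. As $CH$ and $P$ are closed, they are equal. This proves (b).
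\end{proof}

\section{Dense images of power maps}

For connected Lie groups, Corollary \ref{power} is \cite[Theorem 1.1]{BM}. We deduce the general case from this and Theorem \ref{quot}.

\begin{proof}[Proof of Corollary \ref{power}]
The set $P_k(G)$ is dense if and only if each $P_k(G_\ap)$ is dense in $G_\ap$. By Theorem \ref{quot}, the Cartan subgroups of $G_\ap$ are the groups $C_\ap$, with $C$ a Cartan subgroup of $G$. It is therefore enough to show that $P_k$ is surjective on $C$ if and only if it is surjective on every $C_\ap$. One implication is clear.

Suppose that $P_k(C_\ap)=C_\ap$ for all $\ap$. The group $C_\ap^0Z(G_\ap)$ has finite index in $C_\ap$ \cite[Lemma 3.8]{MS1}, and $Z(G_\ap)/Z(G_\ap)^0$ is finitely generated. So $C_\ap/C_\ap^0$ is a finitely generated nilpotent group on which $P_k$ is surjective, and it is therefore finite. Modulo the maximal torus of $C_\ap^0$, the torsion elements of $C_\ap$ form a finite normal subgroup. Hence $C_\ap$ has a compact normal subgroup with torsion-free quotient. Roots are unique in a torsion-free nilpotent group, so the fibres of $P_k$ on $C_\ap$ are compact. For $c\in C$, the sets of $k$-th roots of $\pi_\ap(c)$ in $C_\ap$ thus form a projective system of nonempty compact sets. A point of its limit is a $k$-th root of $c$ in $C$.
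\end{proof}

\end{document}
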